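\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\title{An existential $\emptyset$-definition of $\mathbb{F}_{q}[[t_{1},\dots,t_{n}]]$\\ and of other henselian local domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
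\begin{document}
\maketitle

\begin{abstract}
We prove that every normal henselian Noetherian local domain with finite residue field, of any dimension and any characteristic, is defined in its fraction field by a parameter-free formula with one existential quantifier. One formula defines $\Fq[[t_{1},\dots,t_{n}]]$ for all $n$. The method is to show that, on a curve of large gonality, every point over the fraction field is integral, and to apply this to a twist of the Artin--Mumford curve.

We extend the theorem to mixed characteristic with arbitrary residue field, and to PAC residue fields. We also show that the Anscombe--Fehm criterion for $F[[t]]$ remains valid for $F[[t_{1},\dots,t_{n}]]$ when $F$ is large, but fails for some other fields $F$.
\end{abstract}

\section{Introduction}

This paper is about defining a local domain inside its fraction field. Formulas are in the language of rings, and `$\exists$-$\emptyset$-definable' means definable by an existential formula without parameters. Let $q$ be a power of a prime $p$. Anscombe and Koenigsmann proved in \cite{AK} that $\Fq[[t]]$ is $\exists$-$\emptyset$-definable in $\Fq((t))$. In Section \ref{sec:main} we remove the restriction to dimension one, and we allow singularities. We write $e(\cdot)$ for Hilbert--Samuel multiplicity.

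\begin{theorem}\label{thm:main}
Let $R$ be a normal henselian Noetherian local domain with residue field $\Fq$. For every sufficiently large power $Q$ of $q$, the formula
$$\chi_{Q}(x):=\exists y\;\;(x^{Q}-x+1)(y^{Q}-y+1)\doteq1$$
defines $R$ in its fraction field. If $R$ is regular, for example $R=\Fq[[t_{1},\dots,t_{n}]]$, one may take $Q=q$. If $R$ is universally catenary, for example complete or excellent, one may take any power $Q>e(R/pR)$.
\end{theorem}

Unless $R$ is a field, one quantifier is the least possible, because quantifier-free formulas define finite or cofinite sets. Proposition \ref{prp:sharp} shows that the bound on $Q$ is sharp and that `Noetherian' cannot be omitted. The other two hypotheses cannot be omitted either.

\begin{observation}
Let $l\geq2$ be prime to $p$. Neither the non-henselian ring $\Fq[t]_{(t)}$ nor the non-normal ring $\Fq+\Fq t^{l}+t^{l+2}\Fq[[t]]$ is $\emptyset$-definable in its fraction field.
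\end{observation}
\begin{proof}
They are moved by the automorphisms $t\mapsto t^{-1}$ and $t\mapsto t+t^{2}$, respectively.
\end{proof}

The earlier improvements of \cite{AK} concern valuation rings. Fehm \cite{Fehm} treated all henselian valuation rings whose residue field is finite, or is pseudo-algebraically closed (PAC) and does not contain the algebraic closure of its prime field. Anscombe and Boissonneau recently reached one quantifier.

\begin{fact}[{\cite[Section 3]{AB}}]
For each $q$, a formula $\exists y\;f(x,y)\doteq0$ with $f\in\ZZ[x,y]$ defines the valuation ring in every henselian valued field with residue field $\Fq$.
\end{fact}

Up to signs, $\chi_{q}$ is one of their formulas. What is new here is that it defines rings which are not valuation rings. The residue fields that work for valuation rings were characterized by Anscombe and Fehm. A field $F$ has \emph{embedded residue} if some elementary extension $F^{*}$ carries a non-trivial valuation whose residue field embeds into $F^{*}$.

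\begin{fact}[{\cite[Theorem 1.1]{AF}}]\label{fact:AF}
$F[[t]]$ is $\exists$-$\emptyset$-definable in $F((t))$ if and only if $F$ does not have embedded residue. If $F[[t]]$ (respectively $tF[[t]]$) is $\exists$-$\emptyset$-definable, then one existential formula without parameters defines the valuation ring (respectively its maximal ideal) in every henselian valued field with residue field $F$.
\end{fact}

In higher dimension, Jensen and Lenzing \cite[Theorem 3.34]{JL} showed that $F[[t_{1},\dots,t_{n}]]$ is first-order definable in its fraction field. We take from them the idea of using a curve to force $x$ or $x^{-1}$ into the ring.

\begin{fact}[{\cite{JL}; see \cite[Lemma 4.3]{JWY}}]
Let $R$ be a regular local ring of residue characteristic other than $2$. If $x,y\in\Frac R$ satisfy $y^{2}=1+x^{4}$, then $x\in R$ or $x^{-1}\in R$.
\end{fact}

Dittmann, Walsberg and Ye \cite{DWY} combined this with Gabber's local uniformization to show that a quasi-excellent local domain contains a non-empty \'etale image, defined with parameters. We know of no earlier parameter-free existential definition of a Noetherian local domain of dimension at least two. Our main tool, Proposition \ref{prp:integral}, is a Jensen--Lenzing statement for all Noetherian local domains. It needs neither excellence nor any form of resolution of singularities.

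In Section \ref{sec:ext} we turn to infinite residue fields.

\begin{theorem}\label{thm:other}
Let $R$ be a normal henselian Noetherian local domain, not a field, with residue field $F$.
\begin{enumerate}
\item If $R$ has mixed characteristic, then $R$ is $\exists$-$\emptyset$-definable in $\Frac R$, with one quantifier.
\item If $R$ has equal characteristic and $F$ is PAC, then $R$ is $\exists$-$\emptyset$-definable in $\Frac R$ if and only if $F$ does not contain the algebraic closure of its prime field.
\end{enumerate}
\end{theorem}

One would hope that Fact \ref{fact:AF} holds unchanged in every dimension. We show that it does for the maximal ideal, and for the ring when $F$ is \emph{large}, i.e.\ existentially closed in $F((t))$ (see \cite{Pop96}). In general it does not.

\begin{theorem}\label{thm:series}
For a field $F$, let $R_{n}:=F[[t_{1},\dots,t_{n}]]$, with maximal ideal $\m_{n}$ and fraction field $K_{n}$.
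\begin{enumerate}
\item If $\m_{n}$ is $\exists$-$\emptyset$-definable in $K_{n}$ for one $n\geq1$, then it is so for every $n\geq1$.
\item If $F$ is large and $n\geq1$, then $R_{n}$ is $\exists$-$\emptyset$-definable in $K_{n}$ if and only if $F$ does not have embedded residue.
\item An existential formula without parameters which defines $R_{n}$ in $K_{n}$ for one $n\geq2$ does so for every $n\geq1$.
\item There is a countable field $F\subseteq\mathbb{R}$ for which $R_{n}$ is $\exists$-$\emptyset$-definable in $K_{n}$ if and only if $n=1$.
\end{enumerate}
\end{theorem}

We do not obtain a criterion for every residue field. In particular, we cannot decide whether $\QQ[[t_{1},t_{2}]]$ is $\exists$-$\emptyset$-definable.

\section{The $\exists$-$\emptyset$-definition of $R$ in its fraction field}\label{sec:main}

Let $R$ be a Noetherian local domain with maximal ideal $\m$, residue field $F$ and fraction field $K$. Put $R^{-1}:=\{x\in K^{\times}\mid x^{-1}\in R\}$. Let $\Lambda:=\ZZ_{(p)}$ if $F$ has characteristic $p>0$, and $\Lambda:=\QQ$ otherwise. Every local ring with the same residue characteristic as $R$ is a $\Lambda$-algebra.

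\subsection{Curves of large gonality}

\begin{definition}
A \emph{curve} is a smooth projective $\Lambda$-scheme $C$ whose fibres are geometrically connected and of dimension one. It has \emph{gonality $>d$} if, for every field $E$ of the same characteristic as $F$, every line bundle $\mathcal{L}$ of degree at most $d$ on $C_{E}$ satisfies $h^{0}(\mathcal{L})\leq1$.
\end{definition}

The following bound is classical.

\begin{lemma}\label{lem:gonality}
Let $d\geq1$. Let $C$ be a hypersurface over $\Lambda$, either of bidegree $(d+1,d+1)$ in $\PP^{1}\times\PP^{1}$ or of degree $d+2$ in $\PP^{2}$, whose closed fibre is smooth of dimension one. Then $C$ is a curve of gonality $>d$.
\end{lemma}
\begin{proof}
$C$ is flat and proper over $\Lambda$ with smooth closed fibre, so it is smooth. Its fibres are ample divisors on surfaces, so they are geometrically connected.

We may take $E$ algebraically closed. By adjunction, the canonical bundle of $C_{E}$ is $\omega=\mathcal{H}^{d-1}$ with $\mathcal{H}$ very ample. Let $D=P_{1}+\dots+P_{m}$ be an effective divisor with $m\leq d$. Choose sections $s_{0},\dots,s_{m}$ of $\mathcal{H}$ as follows: $s_{0}$ has no zero on the support of $D$, and for $i\geq1$ the only zero of $s_{i}$ on that support is a simple zero at $P_{i}$. For $0\leq j<m$, the section $s_{1}\cdots s_{j}s_{0}^{d-1-j}$ of $\omega$ vanishes on $P_{1}+\dots+P_{j}$ but not on $P_{1}+\dots+P_{j+1}$. Hence $h^{0}(\omega(-D))=h^{0}(\omega)-m$, and Riemann--Roch gives $h^{0}(D)=1$.
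\end{proof}

\subsection{Rational points are integral}

By Cohen's structure theorem \cite[Theorem 29.4]{Mat}, a complete Noetherian local domain $S$ is finite over a regular local subring $A$. We call $[\Frac S:\Frac A]$ the \emph{degree} of $S$ over $A$.

\begin{definition}
Let $R'$ be the completion of $R[T]_{\m R[T]}$. We let $\delta(R)$ be the least $d$ such that, for each minimal prime $\mathfrak{P}$ of $R'$, the ring $R'/\mathfrak{P}$ is finite of degree at most $d$ over a regular local subring.
\end{definition}

This number is finite. Note that $R'$ is flat over $R$, with maximal ideal $\m R'$ and infinite residue field.

\begin{lemma}\label{lem:delta}
If $R$ is regular, then $\delta(R)=1$. If $R$ is universally catenary and $F$ has characteristic $p>0$, then $\delta(R)\leq e(R/pR)$.
\end{lemma}
\begin{proof}
If $R$ is regular, so is $R'$. In the second case $R'$ is equidimensional, by \cite[Theorem 31.7]{Mat}. Choose a system of parameters of $R'/pR'$ which generates a reduction of the maximal ideal \cite[Theorem 14.14]{Mat}. Lift it to $R'$, and adjoin $p$ if $p\neq0$ in $R$; in that case $p$ is not a zero-divisor in $R'$. The resulting system of parameters generates an ideal $J$ with $e(J,R')=e(R'/pR')=e(R/pR)$, by \cite[Theorems 14.11 and 14.13]{Mat}.

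Let $S=R'/\mathfrak{P}$ with $\mathfrak{P}$ minimal. Cohen's construction makes $S$ finite over a regular local ring $A$ which has the same residue field and has these elements as regular parameters. By \cite[Theorems 14.7 and 14.8]{Mat}, the degree of $S$ over $A$ is $e(J,S)\leq e(J,R')$.
\end{proof}

The next lemma rests on an idea familiar from the study of points of low degree on curves (see \cite{Frey}): a point of degree less than the gonality gives a divisor which does not move.

\begin{lemma}\label{lem:closure}
Let $C$ be a curve of gonality $>d$. Let $S$ be a local domain with the same residue characteristic as $R$, finite of degree at most $d$ over a regular local subring $A$. Then the closure in $C_{S}$ of any point $P\in C(\Frac S)$ meets the closed fibre in a finite set.
\end{lemma}
\begin{proof}
Put $L:=\Frac A$. The image of $P$ in $C_{L}$ is a closed point $D$ of degree at most $d$. Since $C_{A}$ is regular, the closure $\bar{D}$ of $D$ in $C_{A}$ is a Cartier divisor. The line bundle $\mathcal{L}:=\mathcal{O}(\bar{D})$ has degree $\deg D$ on every fibre. So $h^{0}\geq1$ on the generic fibre, and $h^{0}\leq1$ on the closed fibre $C_{0}$. By semicontinuity \cite[III.12.8]{Har}, $h^{0}=1$ on every fibre.

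By Grauert's theorem \cite[III.12.9]{Har}, $H^{0}(C_{A},\mathcal{L})$ is therefore free of rank one and commutes with base change. A generator $\sigma$ is thus non-zero on the integral curve $C_{0}$, and has finitely many zeros there. On the generic fibre, $\sigma$ is a scalar multiple of the canonical section, so it vanishes at $D$, and hence on $\bar{D}$. Thus $\bar{D}\cap C_{0}$ is finite. The finite morphism $C_{S}\to C_{A}$ maps the closure of $P$ into $\bar{D}$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prp:integral}
Let $\tilde{R}$ be the integral closure of $R$ in $K$, and let $C$ be a curve of gonality $>\delta(R)$. Then $C(K)=C(\tilde{R})$.
\end{proposition}
\begin{proof}
Let $P\in C(K)$ and let $\Gamma\subseteq C_{R}$ be its closure, an integral scheme with generic point $\Spec K$. Put $\Gamma':=\Gamma\times_{R}R'$. By flatness, each generic point of $\Gamma'$ lies over the generic point of $\Gamma$. It is therefore a generic point of $\Spec(K\otimes_{R}R')$, and corresponds to a minimal prime $\mathfrak{P}$ of $R'$. The associated component of $\Gamma'$ is the closure in $C_{S}$ of the point of $C(\Frac S)$ induced by $P$, where $S=R'/\mathfrak{P}$.

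By Lemma \ref{lem:closure}, each of the finitely many components of $\Gamma'$ has finite closed fibre. Hence so does $\Gamma$. A proper scheme over a Noetherian local ring with finite closed fibre is finite. So $\Gamma$ is the spectrum of a finite $R$-subalgebra of $K$, and $P\in C(\tilde{R})$.
\end{proof}

Suppose that $R$ is normal, and that $x\colon C\to\PP^{1}$ is a morphism on such a curve. Then $x(P)\in\PP^{1}(R)$ for all $P\in C(K)$. Since $R$ is local, every finite value $x(P)$ lies in $R\cup R^{-1}$. This is how we will use the proposition.

\subsection{The $\exists$-$\emptyset$-definition when the residue field is finite}

Now let $R$ be normal and henselian, with $F=\Fq$. Let $Q$ be a power of $q$ and put $h:=X^{Q}-X+1$.

\begin{lemma}\label{lem:AM}
If $Q>\delta(R)$ and $x,y\in K$ satisfy $h(x)h(y)=1$, then $x\in R\cup R^{-1}$.
\end{lemma}
\begin{proof}
Let $C\subseteq\PP^{1}\times\PP^{1}$ be the hypersurface of bidegree $(Q,Q)$ obtained by homogenizing $h(x)h(y)=1$. We check that it is smooth in characteristic $p$, where $h'=-1$. At an affine point, the partial derivative in $x$ is $-h(y)\neq0$. At a point with $x=\infty$ the coordinate $y$ is finite, and with $u=1/x$ the equation reads $(1-u^{Q-1}+u^{Q})h(y)=u^{Q}$. At $u=0$ the partial derivative in $y$ is $-1$. The case $y=\infty$ is symmetric.

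By Lemma \ref{lem:gonality}, $C$ has gonality $>Q-1\geq\delta(R)$. Now apply Proposition \ref{prp:integral} and the first projection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:delta}, it is enough to show that $\chi_{Q}$ defines $R$ whenever $Q>\delta(R)$. Since $X^{Q}-X$ vanishes on $\Fq$ and has $0$ as a simple root, Hensel's Lemma gives $h(R)=1+\m$. If $x\in R$, then $h(x)^{-1}\in1+\m=h(R)$, so $\chi_{Q}(x)$ holds.

Conversely, suppose that $h(x)h(y)=1$ and $x\notin R$. By Lemma \ref{lem:AM}, $x^{-1}\in\m$. Therefore
$$h(y)=x^{-Q}(1-x^{1-Q}+x^{-Q})^{-1}\in\m.$$
As $h$ is monic and $R$ is normal, $y\in R$. But then $h(y)\in1+\m$, a contradiction.
\end{proof}

\begin{remark}
If $R$ is henselian with finite residue field but is not normal, then $\tilde{R}$ is henselian and local, and its residue field is finite by the Mori--Nagata theorem. The same proof shows that $\chi_{Q}$ defines $\tilde{R}$, for every power $Q>\delta(R)$ of the order of that field.
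\end{remark}

\subsection{The dependence on $R$}

We will use the following three results, here and in Section \ref{sec:ext}.

\begin{fact}\label{fact:large}
The fraction field of a henselian local domain which is not a field is large \cite[Theorem 1.1]{Pop10}. In particular $E((t))$ is existentially closed in $E((t))((w))$, for every field $E$. The henselization $H$ of $\Fq(t)$ at $t=0$ is existentially closed in $\Fq((t))$, by \cite{Green}.
\end{fact}

\begin{proposition}\label{prp:sharp}
Consider normal henselian local domains of dimension two and characteristic $p$, with residue field $\Fq$.
\begin{enumerate}
\item For every power $Q$ of $q$, there is a complete Noetherian one of multiplicity $Q$ which is not defined by $\chi_{Q}$.
\item There is one which is not $\exists$-$\emptyset$-definable.
\item No single existential formula without parameters defines all the complete Noetherian ones.
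\end{enumerate}
\end{proposition}
\begin{proof}
Work inside $\Omega:=\Fq((t))((w))$. Let $A:=\Fq[[tw,w]]$, a power series ring in two variables, and let $L:=\Frac A$. For a field $E$ with $\Fq(t)\subseteq E\subseteq H$, let $R_{E}$ be the integral closure of $A$ in $LE$. It is a normal henselian local domain of dimension two, and it is complete and Noetherian if $E/\Fq(t)$ is finite.

We have $R_{E}\subseteq\Fq((t))[[w]]$. Reduction modulo $w$ maps $A$ onto $\Fq$, so it maps $R_{E}$ onto an integral extension of $\Fq$ inside $\Fq((t))$, that is, onto $\Fq$. Hence $R_{E}$ has residue field $\Fq$, and $R_{E}\cap\Fq((t))=\Fq$.

(1) By Hensel's Lemma there is $y\in H$ with $h(t)h(y)=1$. Let $E:=\Fq(t,y)$. Then $\chi_{Q}(t)$ holds in $LE$, although $t\notin R_{E}$. Also $e(R_{E})\leq e((tw,w),R_{E})=[LE:L]\leq Q$, and Theorem \ref{thm:main} forces equality.

(2) Suppose that an existential formula $\psi$ defines $R_{H}$ in $LH$. The sentence $\exists x\,(\psi(x)\wedge\neg\,x^{q}\doteq x)$ holds in $LH$, so in $\Omega$, and so in $H$ by Fact \ref{fact:large}. A witness in $H$ belongs to $R_{H}\cap H=\Fq$, which is absurd.

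(3) An existential formula defining $R_{E}$ for every finite $E/\Fq(t)$ would define the directed union $R_{H}$.
\end{proof}

\section{Extensions of the result}\label{sec:ext}

\subsection{Puiseux series, perfect hulls and Hilbert's 10th problem}

As observed in \cite{AK}, an existential definition which is uniform along a directed system passes to the union. So Theorem \ref{thm:main} also covers some non-Noetherian rings.

\begin{corollary}
The formula $\chi_{q}$ defines $\bigcup_{m}\Fq[[t_{1}^{1/m},\dots,t_{n}^{1/m}]]$ in its fraction field. If $R$ and $Q$ are as in Theorem \ref{thm:main} and $R$ has characteristic $p$, then $\chi_{Q}$ defines the perfect hull of $R$ in its fraction field.
\end{corollary}

Moreover, for $R$ as in Theorem \ref{thm:main}, the existential theories of $R$ and $K$ in the language of rings reduce to one another. In one direction we relativize quantifiers to $\chi_{Q}$, and in the other we write elements of $K$ as fractions.

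\subsection{Mixed characteristic and PAC residue fields}

Let $R$ be normal and henselian, with arbitrary residue field $F$. Call an integer $N$ \emph{suitable} if $N\geq\delta(R)+2$ and, when $F$ has characteristic $p>0$, also $N\equiv1\bmod p$. Put $g:=X^{N-1}+X+1$ if $F$ has positive characteristic, and $g:=X^{N-1}+1$ otherwise. Then $g$ is separable over $F$, and $N$ is invertible in $R$. Let
$$\theta_{N}(x):=\exists y\;\;y^{N}\doteq g(x).$$

\begin{lemma}\label{lem:theta}
If $N$ is suitable, then $\m\subseteq\theta_{N}(K)\subseteq R\cup R^{-1}$.
\end{lemma}
\begin{proof}
The first inclusion is Hensel's Lemma. The binary form $W^{N}g(X/W)$ has no repeated factor over $F^{\alg}$, so the plane curve $Y^{N}=W^{N}g(X/W)$ has smooth closed fibre. By Lemma \ref{lem:gonality} it has gonality $>N-2$. It misses the point $(0:1:0)$, so $(X:W)$ is a morphism to $\PP^{1}$. Apply Proposition \ref{prp:integral}.
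\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:other}(1)]
We adapt Julia Robinson's definition of $\ZZ_{p}$. The ring $R$ is the intersection of the discrete valuation rings at its primes of height one. Let $v$ range over the corresponding normalized valuations. The set of $v$ with $v(p)>0$ is finite and non-empty. Choose a suitable $N$ greater than every $v(p)$. We claim that $\theta_{N}(px^{N})$ defines $R$. If $x\in R$, then $px^{N}\in\m$ and the formula holds.

Conversely, suppose that $\theta_{N}(z)$ holds for $z=px^{N}\neq0$. Assume that $z^{-1}\in R$, and take $v$ with $v(p)>0$. Then $v(z)\leq0$ and $v(z)\not\equiv0\bmod N$. So $v(z)<0$, and $v(g(z))=(N-1)v(z)$ is not divisible by $N$, a contradiction. By Lemma \ref{lem:theta}, $z\in R$. Hence $Nv(x)\geq-v(p)>-N$ for every $v$, and $x\in R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:other}(2)]
Let $k$ be the prime field. Suppose first that $F$ does not contain $k^{\alg}$. Choose a monic $f\in\ZZ[X]$, of degree $m\geq2$, which is irreducible over $k$ and has no root in $F$. Choose a suitable $N$ with $N\equiv1\bmod(m^{2}-1)$, and put
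$$\theta(x):=\theta_{N}(x)\wedge\exists z\;\,xf(z)\doteq z.$$
Hensel's Lemma gives $\m\subseteq\theta(K)$. If $x^{-1}\in\m$ and $f(z)=x^{-1}z$, then $z\in R$ by normality, and its residue is a root of $f$, which is impossible. So $\theta(K)\subseteq R$ by Lemma \ref{lem:theta}.

As in \cite{Fehm}, we reach the other residue classes by products of values of $1/f$. Let
$$\psi(x):=\theta(x)\vee\exists z_{1}z_{2}u\;\big(\theta_{N}(z_{1})\wedge\theta_{N}(z_{2})\wedge uf(z_{1})f(z_{2})\doteq1\wedge\theta(x-u)\big).$$
Since $f(z)^{-1}\in R$ for all $z\in R\cup R^{-1}$, we have $\psi(K)\subseteq R$. Let $x\in R$ have residue $\lambda\neq0$, and consider the $F$-variety
$$V:\qquad\lambda f(z_{1})f(z_{2})=1,\qquad y_{1}^{N}=g(z_{1})\neq0,\qquad y_{2}^{N}=g(z_{2})\neq0.$$
We show that $V$ is geometrically integral. Let $\alpha\in F^{\alg}$ be a root of $f$. Written as a polynomial in $1/z_{1}$, the first equation is Eisenstein at $z_{2}-\alpha$. So it defines an integral curve over $F^{\alg}$, whose function field has a place $v$ with $v(z_{1})=-1$ and $v(z_{2}-\alpha)=m$. Let $v'$ be the symmetric place, and let $\epsilon\in\{0,1\}$ be the order of $g$ at $\alpha$. Modulo $N$, the pair $(v,v')$ sends $g(z_{1})$ to $(1,\epsilon m)$ and $g(z_{2})$ to $(\epsilon m,1)$. These vectors generate $(\ZZ/N\ZZ)^{2}$, by the choice of $N$. By Kummer theory, $V$ is geometrically integral.

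As $F$ is PAC, $V$ has an $F$-point. Lift its coordinates $z_{1},z_{2}$ to $R$. Then $\theta_{N}(z_{i})$ holds by Hensel's Lemma, and $x-f(z_{1})^{-1}f(z_{2})^{-1}\in\m$. Thus $\psi$ defines $R$.

Now suppose that $F\supseteq k^{\alg}$, so that $R\supseteq k^{\alg}$ by Hensel's Lemma. Let $\psi$ be existential, without parameters, with $R\subseteq\psi(K)$. Then $\psi(K^{\alg})$ is infinite, hence cofinite. So $\psi(x)$ holds in some finite extension $E$ of the rational function field $k^{\alg}(x)$. Let $t\in E$ be a uniformizer at a pole of $x$. The local ring of this pole lies in the henselization of $k^{\alg}[t]_{(t)}$. That henselization embeds into $R$, with $t$ sent to any non-zero element of $\m$. This gives an embedding $E\to K$ which sends $x$ to an element of $\psi(K)\setminus R$.
\end{proof}

\subsection{Power series over an arbitrary field}

We use the notation of Theorem \ref{thm:series}. The field $K_{n}$ lies in $\Omega_{n}:=F((t_{1}))\cdots((t_{n}))$. The latter carries a henselian valuation with residue field $F$, whose ring $\mathcal{O}$ and maximal ideal $\mathcal{M}$ satisfy $R_{n}\subseteq\mathcal{O}$ and $\mathcal{M}\cap R_{n}=\m_{n}$. Consequently
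\begin{equation}\label{eq:cut}
(R_{n}\cup R_{n}^{-1})\cap\mathcal{O}=R_{n}\qquad\text{and}\qquad(R_{n}\cup R_{n}^{-1})\cap\mathcal{M}=\m_{n}.
\end{equation}
Note also that $R_{n}\cap K_{j}=R_{j}$ for $j\leq n$. Since $\delta(R_{n})=1$, we may fix one $N$ which is suitable for all $R_{n}$.

\begin{lemma}\label{lem:transfer}
Let $\psi(x)$ be an existential formula without parameters.
\begin{enumerate}
\item $\psi(K_{n})\cap K_{1}=\psi(K_{1})$. So if $\psi$ defines $R_{n}$ (respectively $\m_{n}$), then it defines $R_{1}$ (respectively $\m_{1}$).
\item If $\psi(K_{1})$ contains $R_{1}$ (respectively $\m_{1}$), then $\psi(K_{n})$ contains $R_{n}$ (respectively $\m_{n}$).
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Fact \ref{fact:large}, $K_{1}$ is existentially closed in $\Omega_{n}$, hence in $K_{n}$.

(2) Elements of $F$ already lie in $K_{1}$. For $\lambda\in F$ and $0\neq b\in\m_{n}$, the substitution $t_{1}\mapsto b$ gives an embedding $K_{1}\to K_{n}$ which sends $\lambda+t_{1}$ to $\lambda+b$.
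\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}(1)]
By Lemma \ref{lem:transfer}(1), $\m_{1}$ is $\exists$-$\emptyset$-definable. By Fact \ref{fact:AF}, one formula $\phi$ defines $\m_{1}$ in $K_{1}$ and $\mathcal{M}$ in $\Omega_{n}$. Then $\m_{n}\subseteq\phi(K_{n})\subseteq\mathcal{M}$, by Lemma \ref{lem:transfer}(2). By Lemma \ref{lem:theta} and (\ref{eq:cut}), $\theta_{N}\wedge\phi$ defines $\m_{n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}(2)]
Necessity follows from Lemma \ref{lem:transfer}(1) and Fact \ref{fact:AF}. If $F$ does not have embedded residue, let $\phi$ be the uniform definition of the valuation ring from Fact \ref{fact:AF}. As above, $R_{n}\subseteq\phi(K_{n})\subseteq\mathcal{O}$. So $\theta:=\theta_{N}\wedge\phi$ satisfies $\m_{n}\subseteq\theta(K_{n})\subseteq R_{n}$ for every $n$. Put
$$\psi(x):=\exists b\,c\,u\;\big(cu\doteq1\wedge\phi(u)\wedge\theta(c)\wedge\theta(b)\wedge\theta(c(x-b))\big).$$
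If $\psi(x)$ holds in $K_{n}$, then $c\in R_{n}$ and $c^{-1}\in\mathcal{O}$. So $c$ is a unit of $R_{n}$, and $x\in R_{n}$.

Conversely, let $x=\lambda+b$ with $\lambda\in F$ and $b\in\m_{n}$. The sentence $\exists c\,(\neg\,c\doteq0\wedge\theta(c)\wedge\theta(c\lambda))$ holds in $K_{1}$, with $c=t_{1}$. Since $F$ is large, it holds in $F$, with some $c\in F^{\times}$. Then $c^{-1}\in R_{n}\subseteq\phi(K_{n})$, and $\psi(x)$ holds in $K_{n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}(3)]
Let $\psi$ define $R_{j}$ for some $j\geq2$. By Lemma \ref{lem:transfer}, $\psi$ defines $R_{1}$, and $R_{n}\subseteq\psi(K_{n})$ for all $n$. Also $\psi(K_{2})\subseteq R_{j}\cap K_{2}=R_{2}$. Suppose that $n>2$ and $b/c\in\psi(K_{n})\setminus R_{n}$, with $b,c\in R_{n}$. We may assume that $\psi$ is positive existential. Let $d$ be a common denominator of the witnesses.

We use the standard fact that a non-zero power series stays non-zero under a suitable substitution of positive powers of one variable for all the variables. After an automorphism $t_{i}\mapsto t_{i}+t_{n}^{k_{i}}$ ($i<n$), we may therefore assume that $c(0,\dots,0,t_{n})$ has finite order $m$. Weierstrass division gives $b=ac+r$ with $a\in R_{n}$ and $r\in R_{n-1}[t_{n}]$ of degree less than $m$. Here $r\neq0$, since $b/c\notin R_{n}$.

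By the same fact, there is a local homomorphism $R_{n-1}\to F[[t_{1}]]$ which kills neither a chosen non-zero coefficient of $r$ nor one of $cd\in R_{n-1}[[t_{n}]]$. Extend it to $\sigma\colon R_{n}\to R_{2}$ by $t_{n}\mapsto t_{2}$. Then $\sigma(c)(0,t_{2})$ has order $m$, and $\sigma(r)\neq0$. By uniqueness in Weierstrass division, $\sigma(b)/\sigma(c)\notin R_{2}$. But $\sigma$ extends to a homomorphism $R_{n}[1/cd]\to K_{2}$, so $\sigma(b)/\sigma(c)\in\psi(K_{2})$. This is a contradiction.
\end{proof}

\subsection{A residue field for which the dimension matters}

It remains to prove Theorem \ref{thm:series}(4). Let $E$ be a countable field with given embeddings into $\mathbb{R}$ and $\QQ_{3}$. Call $c\in E^{\times}$ \emph{admissible} if it is positive in $\mathbb{R}$ and has even valuation in $\QQ_{3}$. The conic $y^{2}+z^{2}=c$ then has uncountably many points in both fields, so both embeddings extend to its function field over $E$.

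Start with $F_{0}:=\QQ(a)$, where $a$ is transcendental, and fix embeddings of $F_{0}$ into $\mathbb{R}$ and $\QQ_{3}$. Let $F_{j+1}:=F_{j}(y_{j},z_{j})$ be the function field of a conic $y_{j}^{2}+z_{j}^{2}=c_{j}$, with $c_{j}\in F_{j}$ admissible, and extend the embeddings. We arrange the enumeration so that every admissible element of $F:=\bigcup_{j}F_{j}$ is some $c_{j}$. Thus every admissible element of $F$ is a sum of two squares.

\begin{lemma}\label{lem:dimone}
$F[[t]]$ is defined in $F((t))$ by
$$\exists b\,y\,z\,y'z'\;\big(y^{2}+z^{2}+b^{2}\doteq1\;\wedge\;y'^{2}+z'^{2}-3(x-b)^{2}\doteq1\big).$$
\end{lemma}
\begin{proof}
The forms $\langle1,1,1\rangle$ and $\langle1,1,-3\rangle$ are anisotropic over $\mathbb{R}$ and $\QQ_{3}$, respectively, hence over $F$. So the equations force $b$ and $x-b$ into $F[[t]]$.

Conversely, let $x\in F[[t]]$ have residue $\lambda$. Choose $b\in\ZZ[1/3]$ with $0\leq b<1$ and $\lambda-b\in\ZZ_{3}$. Either $b=0$ or $b\notin\ZZ_{3}$, so $1-b^{2}$ is admissible. So is $1+3(\lambda-b)^{2}$, and by Hensel's Lemma it differs from $1+3(x-b)^{2}$ by a square factor. Hence both equations can be solved.
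\end{proof}

The next lemma is an explicit instance of the principle that rationally connected varieties over large fields carry many rational curves, for which see \cite{Kol}.

\begin{lemma}\label{lem:embedding}
There is a field embedding $\iota\colon F\to K_{2}$ with $\iota(a)\notin R_{2}$.
\end{lemma}
\begin{proof}
Put $w:=t_{2}/t_{1}$, which is transcendental over $K_{1}$. Call a polynomial in $R_{1}[w]$ \emph{special} if it is monic and congruent modulo $t_{1}$ to a power of $w^{2}+1$. Let $B\subseteq K_{2}$ be the set of quotients $f/g$, where $f,g\in R_{1}[w]$, $g$ is special, $\deg f\leq\deg g$, and $f\equiv\lambda g\bmod t_{1}$ for some $\lambda\in F$. Then $B$ is a ring containing $R_{1}$, and $f/g\mapsto\lambda$ is a homomorphism $B\to F$.

If $\lambda\neq0$, then $f=\ell f_{0}$, where $\ell\in R_{1}$ has residue $\lambda$ and $f_{0}$ is special of the same degree as $g$. In that case $g/f\in B$. So $B$ is local with residue field $F$.

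We claim that each $\beta\in B$ with residue $1$ equals $\mu^{2}+\nu^{2}$, for some $\mu,\nu\in B$ with residues $1$ and $0$. Write $\beta=\ell f_{0}/g$ as above, with $\deg g=2m$. Then $\ell$ has a square root in $1+\m_{1}$. Let $i=\sqrt{-1}\notin F$, and let a bar denote conjugation. By Hensel's Lemma over $F(i)[[t_{1}]]$, and uniqueness of the factors, $f_{0}=f_{1}\bar{f}_{1}$ and $g=g_{1}\bar{g}_{1}$, where $f_{1}$ and $g_{1}$ are monic and congruent to $(w+i)^{m}$. Define
$$\mu+i\nu:=\sqrt{\ell}\,f_{1}\bar{g}_{1}/g.$$
The numerator has degree $2m$ and is congruent to $g$ modulo $t_{1}$. So $\mu,\nu\in B$ have residues $1$ and $0$, and $\mu^{2}+\nu^{2}=\beta$, as claimed.

We now construct compatible homomorphisms $\iota\colon F_{j}\to B$ which lift the inclusions $F_{j}\subseteq F$. It is enough to define such a lift on a subring with fraction field $F_{j}$, since non-zero elements go to units. On $\QQ[a]$ put
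$$\iota(a):=a+\frac{t_{1}}{w^{2}+1}=a+\frac{t_{1}^{3}}{t_{1}^{2}+t_{2}^{2}}\notin R_{2}.$$
Given $\iota$ on $F_{j}$, apply the claim to $\beta:=\iota(c_{j})/c_{j}$, and set
$$\iota(y_{j}):=y_{j}\mu-z_{j}\nu,\qquad\iota(z_{j}):=z_{j}\mu+y_{j}\nu.$$
These elements have residues $y_{j}$ and $z_{j}$, and the sum of their squares is $c_{j}\beta=\iota(c_{j})$. So $\iota$ extends to $F_{j}[y_{j},z_{j}]$, and hence to $F_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}(4)]
The case $n=1$ is Lemma \ref{lem:dimone}. By part (3), it remains to rule out an existential formula $\psi$ without parameters which defines $R_{2}$ in $K_{2}$. For such a formula, Lemma \ref{lem:transfer}(1) shows that $\psi(a)$ holds in $F((t))$. Applying $\iota$ to coefficients embeds $F((t))$ into $K_{2}((t))$, so $\psi(\iota(a))$ holds in $K_{2}((t))$. By Fact \ref{fact:large}, $K_{2}$ is large, so $\psi(\iota(a))$ holds in $K_{2}$. This contradicts $\iota(a)\notin R_{2}$.
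\end{proof}

\begin{thebibliography}{99}\footnotesize
\bibitem{AB} S.~Anscombe and B.~Boissonneau. Elimination results for tame fields with finite residue fields. arXiv:2604.26129, 2026.
\bibitem{AF} S.~Anscombe and A.~Fehm. Characterizing diophantine henselian valuation rings and valuation ideals. \emph{Proc. London Math. Soc.} 115 (2017), 293--322.
\bibitem{AK} W.~Anscombe and J.~Koenigsmann. An existential $\emptyset$-definition of $\Fq[[t]]$ in $\Fq((t))$. \emph{J. Symb. Logic} 79 (2014), 1336--1343.
\bibitem{DWY} P.~Dittmann, E.~Walsberg and J.~Ye. When is the \'etale open topology a field topology? arXiv:2208.02398.
\bibitem{Fehm} A.~Fehm. Existential $\emptyset$-definability of henselian valuation rings. \emph{J. Symb. Logic} 80 (2015), 301--307.
\bibitem{Frey} G.~Frey. Curves with infinitely many points of fixed degree. \emph{Israel J. Math.} 85 (1994), 79--83.
\bibitem{Green} M.~J.~Greenberg. Rational points in Henselian discrete valuation rings. \emph{Publ. Math. IH\'ES} 31 (1966), 59--64.
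\bibitem{Har} R.~Hartshorne. \emph{Algebraic Geometry}. Springer, 1977.
\bibitem{JL} C.~U.~Jensen and H.~Lenzing. \emph{Model Theoretic Algebra}. Gordon and Breach, 1989.
\bibitem{JWY} W.~Johnson, E.~Walsberg and J.~Ye. The \'etale open topology over the fraction field of a henselian local domain. arXiv:2108.01868.
\bibitem{Kol} J.~Koll\'ar. Rationally connected varieties over local fields. \emph{Ann. of Math.} 150 (1999), 357--367.
\bibitem{Mat} H.~Matsumura. \emph{Commutative Ring Theory}. Cambridge University Press, 1986.
\bibitem{Pop96} F.~Pop. Embedding problems over large fields. \emph{Ann. of Math.} 144 (1996), 1--34.
\bibitem{Pop10} F.~Pop. Henselian implies large. \emph{Ann. of Math.} 172 (2010), 2183--2195.
\end{thebibliography}
\end{document}
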